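\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Inte}{\int_{\mathbb{R}^3}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cs}{C_{\mathrm{Sob}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the existence of dipolar droplets in Gross-Pitaevskii theory with the Lee-Huang-Yang correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Triay's theorem that the untrapped Gross-Pitaevskii functional, with a dominant long-range interaction and the Lee-Huang-Yang term, has minimizers exactly when the mass is at least a critical value. A single dilation inequality gives the monotonicity of the energy, non-existence, existence (at and above the critical mass, in one step) and the Euler-Lagrange equation with the sign of its multiplier. We also improve the lower bound on the critical mass. This shows that the upper bound in the original statement is incorrect, and we prove a corrected one.
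\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Bose-Einstein condensate of strongly magnetic atoms can form a droplet which holds together without any trap, provided that it contains enough atoms \cite{Schmitt}. The usual explanation is that the dipolar attraction is balanced at high density by the repulsive Lee-Huang-Yang (LHY) correction \cite{LHY,Petrov}. This leads to the energy
\begin{equation}\label{eq:GP0}
\Inte |\nabla\psi|^2+\frac{a_s}{2}\Inte|\psi|^4+\frac{a_{\mathrm{dd}}}{2}\Inte \big(K\star|\psi|^2\big)|\psi|^2+\frac25\gamma_{\mathrm{QF}}\Inte|\psi|^5,
\end{equation}
where $a_s,a_{\mathrm{dd}},\gamma_{\mathrm{QF}}>0$ and $\int|\psi|^2$ is prescribed. We allow any kernel
\begin{equation}\label{eq:K}
K(x)=\frac{\Omega(x/|x|)}{|x|^3},\qquad \Omega \text{ real, even and continuous on }\mathbb{S}^2,\qquad \int_{\mathbb{S}^2}\Omega\dd\sigma=0,
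\end{equation}
with $\sigma$ the surface measure. The \emph{dipolar case} is $\Omega(\omega)=\frac{3}{4\pi}(1-3\omega_3^2)$.

The existence of a critical mass for \eqref{eq:GP0} was established in two works. Luo and Stylianou \cite{LuoSty} treat the dipolar case by a reflection argument, and leave open what happens at the critical mass itself. Triay \cite{Triay} treats all kernels \eqref{eq:K} and all masses. He extracts two bubbles from a minimizing sequence, shows by a virial identity and elliptic estimates that they decay exponentially, and then binds them using the attractive tail of $K$. A second compactness argument deals with the critical mass.

For local nonlinearities there is a well-known shorter route, which compares different masses through the dilation $\psi\mapsto\psi(\cdot/\ell)$. We refer to Shibata \cite{Shibata} and to Jeanjean and Lu \cite{JeaLu} for general results in that setting. The proof in \cite[Section~2]{JeaLu} is the closest to ours. It uses the continuity of the ground state energy, Lions' vanishing lemma and a splitting lemma of Brezis-Lieb type. It does not cover the critical mass, and the sign of the multiplier is obtained there from the Pohozaev identity. For two competing powers, see also \cite{KOPV,LewRot,HuaLiuRua}.

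Our starting point is that $K$ is homogeneous of degree $-3$, so that the long-range term scales like a local one. We write the dilation argument of \cite[Lemma~2.2]{JeaLu} as an inequality on the whole of $H^1(\R^3)$ (Lemma~\ref{lem:key}), and make three further simplifications. First, we approach \emph{every} mass from above. One weak limit then produces the minimizer, whether or not the mass is critical, and neither continuity nor subadditivity of the energy is needed. Second, minimizers are equality cases of the inequality, and differentiating it gives the chemical potential without any virial identity. Third, the equation for $|\psi|$ is polynomial, so regularity follows from the algebra property of Sobolev spaces. We never use the tail of $K$, nor the $L^p$ theory of singular integrals for $p\neq2$.

Two points in the statement of \cite[Theorem~1]{Triay} are incorrect as printed: the range of the coupling constant and the numerical upper bound on the critical mass. We disprove and correct these two points, and prove all the rest in full.

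\section{Main results}

Replacing $\psi$ by $A\psi(Aa_s^{1/2}\,\cdot)$ with $A=a_s/\gamma_{\mathrm{QF}}$ turns \eqref{eq:GP0} into a positive multiple of
\begin{equation*}
\cE_b(\psi)=\Inte |\nabla\psi|^2+\frac12\Inte|\psi|^4+\frac b2\Inte \big(K\star|\psi|^2\big)|\psi|^2+\frac25\Inte|\psi|^5,\qquad b=\frac{a_{\mathrm{dd}}}{a_s}.
\end{equation*}
The convolution is a principal value. All we need to know about it is that it is the Fourier multiplier on $L^2(\R^3)$ with symbol
\begin{equation*}
\widehat K(\xi)=-\int_{\mathbb{S}^2}\Omega(\omega)\log\frac{|\omega\cdot\xi|}{|\xi|}\dd\sigma(\omega),
\end{equation*}
see \cite[Chapter~4]{Duo}. Our convention is $\widehat f(\xi)=\int f(x)e^{-2i\pi x\cdot\xi}\dd x$. The symbol is real, even, bounded and homogeneous of degree $0$. It is continuous on $\mathbb{S}^2$, since rotating $\xi$ amounts to rotating $\Omega$. As in \cite{Triay}, we normalize $K$ by
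\[
\min\widehat K=-1 .
\]
This holds in the dipolar case, where $\widehat K(\xi)=3\xi_3^2/|\xi|^2-1$ by \cite[Lemma~2.3]{CarMarSpa}. The ground state energy at mass $\lambda\ge0$ is
\begin{equation*}
E(\lambda,b)=\inf\Big\{\cE_b(\psi)\ \Big|\ \psi\in H^1(\R^3,\mathbb{C}),\ \Inte|\psi|^2=\lambda\Big\}.
\end{equation*}

\begin{theo}\label{theo:main}
For every $b>0$, the energy $E(\lambda,b)$ is finite and non-increasing in $\lambda$. If $b\le1$, it vanishes identically and is not attained for any $\lambda>0$. If $b>1$, there is a critical mass $0<\lambda_c(b)<\infty$ with the following properties.
\begin{itemize}
\item If $0<\lambda<\lambda_c(b)$, then $E(\lambda,b)=0$ and this infimum is not attained.
\item On $[\lambda_c(b),\infty)$, the energy is strictly decreasing and is attained for each $\lambda$. Every minimizer $\psi$ is $C^\infty$, decays exponentially and satisfies
\begin{equation}\label{eq:EL}
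\big(-\Delta+|\psi|^2+bK\star|\psi|^2+|\psi|^3-\mu\big)\psi=0
\end{equation}
for some $\mu<0$.
\end{itemize}
The critical mass obeys
\begin{equation}\label{eq:lower}
\lambda_c(b)\ge\frac{5\sqrt{10}\,\pi^2}{(b-1)^{5/2}}
\end{equation}
and, in the dipolar case,
\begin{equation}\label{eq:upper}
\lambda_c(b)\le\frac{b}{b-1}\cdot\frac{2900}{(b-1)^{5/2}}.
\end{equation}
\end{theo}

Let us compare this with \cite[Theorem~1]{Triay}. A finite critical mass is asserted there for all $b>0$, but $b>1$ is necessary, and is used in the proof. The lower bound is given there with the constant $3\sqrt{10}\,\pi$, which \eqref{eq:lower} improves by a factor $5\pi/3$. Lastly, it is claimed that $\lambda_c(b)\le 84.437\,(b-1)^{-5/2}$ in the dipolar case. Since $5\sqrt{10}\,\pi^2>156$, \emph{this upper bound fails for every $b>1$}. Its replacement \eqref{eq:upper} has the same form as long as $b$ stays away from $1$. Near $b=1$, no change of the constant would be enough.

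\begin{prop}\label{prop:near1}
In the dipolar case, there is $c>0$ such that $\lambda_c(b)\ge c\,(b-1)^{-5/2-1/8}$ for all $b>1$.
\end{prop}

This proposition only serves to explain why \eqref{eq:upper} needs an extra factor, and is proved in Appendix~\ref{app:near1}. We do not claim that the factor $b/(b-1)$ is optimal.

\section{Proof of Theorem \ref{theo:main}}

We drop $b$ from the notation and write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. We set $M(\psi)=\|\psi\|_2^2$ and $\cE=T+I+Q$, where
\[
T(\psi)=\|\nabla\psi\|_2^2,\qquad I(\psi)=\frac12\Inte\big(1+b\widehat K\big)\Big|\widehat{|\psi|^2}\Big|^2,\qquad Q(\psi)=\frac25\|\psi\|_5^5 .
\]
Because $\widehat K\ge-1$, we have
\begin{equation}\label{eq:I}
I(\psi)\ge-\frac{b-1}{2}\|\psi\|_4^4 .
\end{equation}
Because $\widehat K$ is homogeneous of degree $0$, we have for $a,\ell>0$
\begin{equation}\label{eq:scaling}
M\big(a\psi(\cdot/\ell)\big)=a^2\ell^3M(\psi),\qquad
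\cE\big(a\psi(\cdot/\ell)\big)=a^2\ell\,T(\psi)+\ell^3\big(a^4I(\psi)+a^5Q(\psi)\big).
\end{equation}

\subsection{Monotonicity of the energy}

The function $\frac{b-1}{2}s^2-\frac25s^3$ is bounded above on $\R_+$, by $C_b$ say, so \eqref{eq:I} gives
\begin{equation}\label{eq:coercive}
\cE(\psi)\ge T(\psi)-C_bM(\psi).
\end{equation}
Hence $E$ is finite. Choosing $a=\ell^{-3/2}$ in \eqref{eq:scaling} and letting $\ell\to\infty$ shows that $E\le0$. If $b\le1$, then $\cE(\psi)>0$ for all $\psi\ne0$ by \eqref{eq:I}, which settles this case. From now on $b>1$.

\begin{lem}\label{lem:key}
For all $\lambda>0$ and all $\psi\in H^1(\R^3)$,
\begin{equation}\label{eq:key}
\cE(\psi)\ge\theta E(\lambda)+\big(1-\theta^{2/3}\big)T(\psi),\qquad\text{where }\theta=\frac{M(\psi)}{\lambda}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\psi\neq0$. Then $\psi(\theta^{1/3}\cdot)$ has mass $\lambda$, so $E(\lambda)\le\theta^{-1/3}T(\psi)+\theta^{-1}(\cE(\psi)-T(\psi))$ by \eqref{eq:scaling}. Multiply by $\theta$.
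\end{proof}

For $0\le\lambda'<\lambda$, the lemma gives
\begin{equation}\label{eq:monotone}
E(\lambda')\ge\frac{\lambda'}{\lambda}E(\lambda)\ge E(\lambda),
\end{equation}
and the second inequality is strict when $E(\lambda)<0$. We define
\[
\lambda_c=\inf\big\{M(\psi)\ \big|\ \cE(\psi)<0\big\}.
\]
This infimum is not attained, since a negative energy stays negative when $\psi$ is multiplied by a number slightly less than $1$. Thus $E(\lambda)=0$ for $\lambda\le\lambda_c$. By \eqref{eq:monotone}, $E(\lambda)<0$ for $\lambda>\lambda_c$, and $E$ is strictly decreasing on $[\lambda_c,\infty)$.

\subsection{The critical mass is positive and finite}

Let $\cE(\psi)<0$. The weighted arithmetic-geometric mean inequality and \eqref{eq:I} give
\begin{equation}\label{eq:negative}
\Big(\frac53T(\psi)\Big)^{3/5}\|\psi\|_5^2\le T(\psi)+\frac25\|\psi\|_5^5<\frac{b-1}{2}\|\psi\|_4^4 .
\end{equation}
Recall Sobolev's inequality $T(\psi)\ge\Cs\|\psi\|_6^2$, with $\Cs=3(\pi/2)^{4/3}$ \cite[Theorem~8.3]{LieLos}. Together with H\"older's inequality, it yields
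\[
\|\psi\|_4^4\le\|\psi\|_2^{4/5}\|\psi\|_6^{6/5}\|\psi\|_5^2\le M(\psi)^{2/5}\Big(\frac{T(\psi)}{\Cs}\Big)^{3/5}\|\psi\|_5^2 .
\]
(This interpolation is used in \cite{HuaLiuRua}; see \cite{KOPV,Ardila} for its cubic-quintic analogue.) Comparing the two displays, we find
\[
M(\psi)>\Big(\frac{2}{b-1}\Big)^{5/2}\Big(\frac{5\Cs}{3}\Big)^{3/2}=\frac{5\sqrt{10}\,\pi^2}{(b-1)^{5/2}},
\]
which proves \eqref{eq:lower}.

Conversely, let $I(\psi)<0$ and take $a=|I(\psi)|/\|\psi\|_5^5$ in \eqref{eq:scaling}. The energy becomes $a^2\ell\,\big(T(\psi)-\frac35(a\ell)^2|I(\psi)|\big)$ and the mass is $(a\ell)^3M(\psi)/a$. Letting $\ell$ decrease to the value where this energy vanishes, we get
\begin{equation}\label{eq:trial}
\lambda_c\le\Big(\frac53T(\psi)\Big)^{3/2}\,\frac{M(\psi)\,\|\psi\|_5^5}{|I(\psi)|^{5/2}}.
\end{equation}
To find such a $\psi$, consider $g_\alpha(x)=e^{-(x_1^2+x_2^2+\alpha^2x_3^2)/2}$ with $\alpha>0$. The Fourier transform of $g_\alpha^2$ is a radial function of $(\xi_1,\xi_2,\xi_3/\alpha)$. Polar coordinates in this variable give
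\begin{equation}\label{eq:f}
I(g_\alpha)=-\frac{bf(\alpha)-1}{2}\|g_\alpha\|_4^4,\qquad
f(\alpha)=-\frac1{4\pi}\int_{\mathbb{S}^2}\widehat K(\omega_1,\omega_2,\alpha\omega_3)\dd\sigma(\omega).
\end{equation}
This holds for any choice of orthonormal axes. If we choose them so that $\widehat K(\pm e_3)=-1$, then $f(\alpha)\to1$ as $\alpha\to\infty$ by dominated convergence. So $I(g_\alpha)<0$ for large $\alpha$, and $\lambda_c<\infty$.

\subsection{Properties of minimizers}

Let $\psi$ be a minimizer of mass $\lambda>0$. The difference of the two sides of \eqref{eq:key} is a non-negative functional on $H^1(\R^3)$, which is $C^1$ away from $0$ and vanishes at $\psi$. Its derivative at $\psi$ is therefore zero. As $\theta=1$ at this point, this reads
\begin{equation}\label{eq:mu}
\cE'(\psi)=\mu M'(\psi),\qquad \mu=\frac1\lambda\Big(E(\lambda)-\frac23T(\psi)\Big)<0,
\end{equation}
which is \eqref{eq:EL} in $H^{-1}(\R^3)$. The remaining properties are contained in the next lemma. It is proved in Appendix~\ref{app:reg} and plays no role in the existence proof.

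\begin{lem}\label{lem:reg}
Every minimizer $\psi$ is $C^\infty$ and satisfies $|\psi(x)|\le Ce^{-t|x|}$ for some $C,t>0$.
\end{lem}

\subsection{Existence of a minimizer for \texorpdfstring{$\lambda\ge\lambda_c$}{masses at or above the threshold}}

Since $E$ is strictly decreasing on $[\lambda,\infty)$, we can pick $\psi_n$ with
\[
M(\psi_n)=\lambda+\frac1n,\qquad \cE(\psi_n)<E(\lambda)\le0 .
\]
This sequence is bounded in $H^1(\R^3)$ by \eqref{eq:coercive}. Below, $c,C>0$ do not depend on $n$.

We first find a non-zero weak limit. The energies being negative, \eqref{eq:negative} gives $T(\psi_n)\le C\|\psi_n\|_4^4$. Hence, as in the treatment of the critical mass in \cite{Triay},
\[
\|\psi_n\|_4^4\le\|\psi_n\|_2\|\psi_n\|_6^3\le C\,T(\psi_n)^{3/2}\le C\|\psi_n\|_4^6,
\]
so $\|\psi_n\|_4$ stays away from $0$. Following a classical argument \cite{Lieb,Lions}, we tile $\R^3$ by unit cubes $D_k$ and apply Sobolev's inequality in each of them:
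\[
c\le\sum_k\|\psi_n\|_{L^4(D_k)}^4\le C\,\|\psi_n\|_{H^1(\R^3)}^2\,\sup_k\|\psi_n\|_{L^4(D_k)}^2 .
\]
After translating each $\psi_n$, the norm $\|\psi_n\|_{L^4(D_0)}$ stays away from $0$. Along a subsequence, $\psi_n\to\psi$ weakly in $H^1$ and, by Rellich's theorem, strongly in $L^4_{\mathrm{loc}}$. Thus $\psi\ne0$, and $\theta:=M(\psi)/\lambda\in(0,1]$.

Next, let $r_n=\psi_n-\psi$. We check directly the splitting, in the manner of Brezis and Lieb \cite{BreLie},
\begin{equation}\label{eq:split}
M(\psi_n)=M(\psi)+M(r_n)+o(1),\qquad \cE(\psi_n)=\cE(\psi)+\cE(r_n)+o(1).
\end{equation}
The terms $M$ and $T$ split by weak convergence. The sequence $|r_n|^2$ is bounded in $L^2$ and tends to $0$ in $L^2_{\mathrm{loc}}$, so $|r_n|^2\rightharpoonup0$ in $L^2$. Testing against $|\psi|^2$ gives $\|\psi r_n\|_2\to0$, and so $|\psi_n|^2=|\psi|^2+|r_n|^2+o(1)$ in $L^2$. Now $I$ is a bounded quadratic form of the density in $L^2$, and its cross term tends to $0$ because $|r_n|^2\rightharpoonup0$. Hence $I$ splits. So does $Q$, since
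\[
\Inte\Big||\psi+r_n|^5-|\psi|^5-|r_n|^5\Big|\le C\Inte|\psi r_n|\big(|\psi|^3+|r_n|^3\big)\le C\|\psi r_n\|_2\big(\|\psi\|_6^3+\|r_n\|_6^3\big)\to0 .
\]

By \eqref{eq:split}, $M(r_n)/\lambda\to1-\theta<1$, so the last term in \eqref{eq:key} is non-negative for $r_n$ when $n$ is large. Applying Lemma~\ref{lem:key} first to $r_n$ and then to $\psi$, we obtain
\[
E(\lambda)\ \ge\ \limsup_{n\to\infty}\cE(\psi_n)\ \ge\ \cE(\psi)+(1-\theta)E(\lambda)\ \ge\ E(\lambda)+\big(1-\theta^{2/3}\big)T(\psi).
\]
As $T(\psi)>0$, this forces $\theta=1$. The same line then gives $\cE(\psi)=E(\lambda)$, so $\psi$ is a minimizer.

\subsection{Non-existence for \texorpdfstring{$0<\lambda<\lambda_c$}{masses below the threshold}}

We use Lemma~\ref{lem:key} at the mass $\lambda_c$, where the energy is zero. For every $\psi$ of mass $\lambda$, it gives
\[
\cE(\psi)\ge\big(1-(\lambda/\lambda_c)^{2/3}\big)T(\psi)>0=E(\lambda).
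\]

\subsection{The upper bound in the dipolar case}

Like \cite{Bisset,Triay}, we use Gaussian trial functions. We have
\[
M(g_\alpha)=\frac{\pi^{3/2}}{\alpha},\qquad T(g_\alpha)=\frac{2+\alpha^2}{2}M(g_\alpha),\qquad \|g_\alpha\|_p^p=\Big(\frac2p\Big)^{3/2}M(g_\alpha).
\]
Whenever $bf(\alpha)>1$, \eqref{eq:trial} and \eqref{eq:f} therefore give
\begin{equation}\label{eq:gauss}
\lambda_c\le2^{25/4}\Big(\frac\pi3\Big)^{3/2}\frac{(2+\alpha^2)^{3/2}}{\alpha\,(bf(\alpha)-1)^{5/2}} .
\end{equation}
(The corresponding formula in \cite{Triay} has $2^{19/12}$ in place of $2^{25/4}$.) For $\widehat K(\xi)=3\xi_3^2/|\xi|^2-1$, the inequality $1-s^2+\alpha^2s^2\ge2\alpha s\sqrt{1-s^2}$ shows that
\[
f(\alpha)=1-3\int_0^1\frac{\alpha^2s^2}{1-s^2+\alpha^2s^2}\dd s\ge1-\frac{3\alpha}{2}\int_0^1\frac{s\dd s}{\sqrt{1-s^2}}=1-\frac{3\alpha}2 .
\]
Take $\alpha=(b-1)/(5b)$. Then $2+\alpha^2\le2.04$ and $bf(\alpha)-1\ge0.7\,(b-1)$. Since
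\[
2^{25/4}(\pi/3)^{3/2}\cdot5\cdot(2.04)^{3/2}\,(0.7)^{-5/2}<2900,
\]
the bound \eqref{eq:upper} follows from \eqref{eq:gauss}. \qed

\appendix

\section{Proof of Lemma \ref{lem:reg}}\label{app:reg}

Let $u=|\psi|$. As $|\nabla u|\le|\nabla\psi|$, the function $u$ is also a minimizer and $T(u)=T(\psi)$. By \eqref{eq:mu}, both $u$ and $\psi$ are weak solutions of
\begin{equation}\label{eq:linear}
(-\Delta+W)\varphi=\mu\varphi,\qquad W=u^2+bK\star u^2+u^3,
\end{equation}
with the same $\mu<0$.

\medskip
\noindent\textbf{Regularity.}
Since $u\in L^4\cap L^6$, the real potential $W$ is in $L^2(\R^3)$. For such a potential, $-\Delta+W$ is self-adjoint with domain $H^2(\R^3)$, by Kato's theorem \cite[Theorem~X.15]{ReeSim}. Testing \eqref{eq:linear} against $H^2$ shows that $u$ and $\psi$ lie in the domain of the adjoint, hence in $H^2$. For $k\ge2$, the space $H^k(\R^3)$ is an algebra and is preserved by the bounded multiplier $\widehat K$. So $u,\psi\in H^k$ implies $W\in H^k$, and then $u,\psi\in H^{k+2}$ by \eqref{eq:linear}. Thus $u$, $\psi$ and $W$ belong to every $H^k$. In particular, they are smooth and tend to $0$ at infinity.

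\medskip
\noindent\textbf{Exponential decay.}
Fix $0<t<\sqrt{-\mu}$. Choose $R>0$ such that $W-\mu\ge t^2$ for $|x|\ge R$, and then $C>0$ such that $v=u-Ce^{-t|x|}\le0$ for $|x|\le R$. Since $\Delta e^{-t|x|}\le t^2e^{-t|x|}$ away from the origin, we have $\Delta v\ge t^2v$ for $|x|>R$. Therefore $v$ has no positive maximum. As it tends to $0$ at infinity, $v\le0$ everywhere. \qed

\section{Proof of Proposition \ref{prop:near1}}\label{app:near1}

Let $\cE(\psi)<0$, and write $\rho=|\psi|^2$, $\varepsilon=b-1$, $M=M(\psi)$ and $T=T(\psi)$. Here $C$ denotes universal constants. The inequality $I(\psi)<0$ reads
\[
3b\Inte\frac{\xi_3^2}{|\xi|^2}|\widehat\rho|^2<\varepsilon\Inte|\widehat\rho|^2,
\]
so the set $\Gamma=\{\xi_3^2\le\varepsilon|\xi|^2\}$ carries at least two thirds of $\int|\widehat\rho|^2=\|\psi\|_4^4$. We have $|\widehat\rho|\le M$, and $\Gamma\cap\{|\xi|\le R\}$ has volume at most $C\varepsilon^{1/2}R^3$. For high frequencies, the H\"older, Hausdorff-Young and Sobolev inequalities give
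\[
\int_{|\xi|>R}|\widehat\rho|^2\le\frac CR\big\||\xi|\widehat\rho\,\big\|_3^2\le\frac CR\|\nabla\rho\|_{3/2}^2\le\frac CR\|\psi\|_6^2\,T\le\frac{CT^2}{R}.
\]
With $R=\varepsilon^{-1/8}(T/M)^{1/2}$, we deduce that
\[
\|\psi\|_4^4\le C\big(\varepsilon^{1/2}M^2R^3+T^2/R\big)\le C\varepsilon^{1/8}M^{1/2}T^{3/2}.
\]
Also, $\|\psi\|_4^6\le M^{1/2}\|\psi\|_5^5$ by H\"older's inequality. Raising \eqref{eq:negative} to the power $5/2$, we obtain
\[
T^{3/2}\|\psi\|_5^5\le C\varepsilon^{5/2}\|\psi\|_4^{10}\le C\varepsilon^{5/2+1/8}\,M\,T^{3/2}\|\psi\|_5^5 .
\]
Hence $M\ge C^{-1}\varepsilon^{-5/2-1/8}$ for every $\psi$ of negative energy. \qed

\end{document}
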